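\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\re}{\mathbb{R}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[A two-point proof of the gradient estimate]{A two-point proof of the gradient estimate for the Lagrangian mean curvature equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the interior gradient estimate of Bhattacharya-Mooney-Shankar for the Lagrangian mean curvature equation with critical and supercritical phase. The equation is neither differentiated nor linearized. The resulting bound is explicit, is linear in the oscillation of the solution, and extends to phases that are merely continuous.
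\end{abstract}

\maketitle

\section{Introduction}

This note concerns interior gradient bounds for solutions of the Lagrangian mean curvature equation
\begin{equation}\label{eq}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i=\psi(x)
\end{equation}
in the range $\psi\ge(n-2)\pi/2$. Here $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $D^2u$, and $B_r\subset\re^n$ will be the open ball of radius $r$ about the origin.

The phase $\psi$ is the Lagrangian angle of the graph $(x,Du(x))$. By Harvey-Lawson \cite{HL}, its gradient determines the mean curvature of the graph, and a constant phase gives a special Lagrangian submanifold. Following Yuan \cite{Y}, the value $(n-2)\pi/2$ is called critical, and larger values supercritical.

For $C^2$ phases in this range and solutions $u\in C^3(\overline{B_1})$, Bhattacharya-Mooney-Shankar \cite[Theorem 1.1]{BMS} proved that
\begin{equation}\label{bms}
|Du(0)|\le C\big(n,\|D^2\psi\|_{L^\infty(B_1)}\big)\big(1+(\osc_{B_1}u)^2\big).
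\end{equation}
Our purpose is to give a simpler proof of their theorem. We obtain it in the following stronger form.

\begin{theorem}\label{thm:C2}
Suppose that $u\in C^2(B_1)$ solves \eqref{eq}, with $\psi\in C^2(B_1)$ and $\psi\ge(n-2)\pi/2$. Then
\begin{equation}\label{est:C2}
|Du(0)|\le 2\sqrt{5+\|D^2\psi\|_{L^\infty(B_1)}}\;\osc_{B_1}u+n.
\end{equation}
\end{theorem}

The phase takes its values in $[(n-2)\pi/2,\,n\pi/2)$, an interval of length $\pi$. All we need from its regularity is that it cannot cross nearly all of this interval within a short distance.

\begin{theorem}\label{thm:gap}
Suppose that $u\in C^2(\overline{B_{2r}})$ solves \eqref{eq}, with $\psi\ge(n-2)\pi/2$, and that for some $\delta>0$,
\begin{equation}\label{gap}
\psi(y)-\psi(y+h)\le\pi-\delta\qquad\text{for all }y,h\in B_r.
\end{equation}
Then
\begin{equation}\label{est:gap}
|Du(0)|\le\frac2r\osc_{B_{2r}}u+\frac{(n+1)r}{\delta}.
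\end{equation}
\end{theorem}

In particular, any modulus of continuity for $\psi$ yields a gradient estimate. We record the H\"older and Lipschitz cases.

\begin{corollary}\label{cor}
Suppose that $u\in C^2(B_1)$ solves \eqref{eq}, with $\psi\in C^{0,\alpha}(B_1)$, $0<\alpha\le1$, and $\psi\ge(n-2)\pi/2$. Then
\[
|Du(0)|\le2\big(3+[\psi]_{C^{0,\alpha}(B_1)}^{1/\alpha}\big)\osc_{B_1}u+n.
\]
\end{corollary}

For constant critical and supercritical phases, the gradient estimate is due to Warren-Yuan \cite{WY}, and the Hessian estimate in general dimensions to Wang-Yuan \cite{WaY}. Fan-Li-Wang \cite{FLW} showed that the gradient estimate fails for every constant subcritical phase.

For variable phases, Bhattacharya \cite{B} obtained the gradient estimate when $\psi$ is $C^1$ and stays a definite amount above the critical value. The proof of \eqref{bms} in \cite{BMS} builds on the Bernstein arguments of Warren-Yuan and Bhattacharya. It applies the linearized operator to $(1-|x|^2)|Du|+Au^2/2$. Differentiating the equation produces a term in $D\psi$, which is balanced against the degenerating ellipticity by an interpolation inequality for the nonnegative $C^2$ function $\psi-(n-2)\pi/2$. Recently, Chen-Zhou-Zhu \cite{CZZ} reached Lipschitz phases for $n\ge3$, complementing the Hessian estimate of Ding \cite{D}. They use a Jacobi-type inequality, estimates for Hessian measures, the Michael-Simon inequality, and Moser iteration. Their gradient estimate follows from the case $\alpha=1$ of Corollary \ref{cor}. We are not aware of an earlier estimate for general H\"older or continuous phases that touch the critical value.

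Our proof uses the method of Ishii-Lions \cite{IL}, in which $u(x)-u(y)$ is compared with a concave function of $|x-y|$, and our test function is a standard one. Two recent applications of this method are close to ours. Li-Wei \cite{LW} used essentially the same test function for constant subcritical phases in dimension three, under a sharp smallness condition on $\osc u$. Caneti-Ferrari \cite{CF} showed that the extreme eigenvalues of the Hessian increase by a definite amount from one of the two points to the other. They deduced Lipschitz estimates for operators that grow at least linearly in these eigenvalues, a class that excludes the bounded operator $F$. We also use the known inequality $\lambda_{n-1}+\lambda_n\ge0$, see \cite[Lemma 2.1]{WaY}, whose one-line proof is recalled below.

What we add is the following observation. If the gradient is large, the two-point function has an interior maximum at a pair of nearby points $x,y$, and $D^2u(x)$ is very negative in the direction $x-y$. Since $\lambda_{n-1}+\lambda_n\ge0$, it is then very positive in all orthogonal directions. Maximality passes this positivity on to $D^2u(y)$, and supplies the remaining direction as well. So the phase is almost $(n-2)\pi/2$ at $x$ and almost $n\pi/2$ at $y$, which \eqref{gap} forbids. Third derivatives of $u$, the linearized operator, and the behavior of $D\psi$ near the critical value play no role.

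\section{Proof of the gradient estimate}

\textbf{Notation:} we write $u_{\xi\xi}=\langle D^2u\,\xi,\xi\rangle$ for any $\xi\in\re^n$, not necessarily of unit length. Matrices are measured in the operator norm. We assume that the oscillations and norms in the statements are finite, since otherwise there is nothing to prove.

\medskip
If $n\ge2$ and $\psi\ge(n-2)\pi/2$, then
\[
\arctan\lambda_{n-1}+\arctan\lambda_n\ge\psi-(n-2)\frac\pi2\ge0,
\]
so $\lambda_{n-1}+\lambda_n\ge0$. By the min-max principle, the trace of $D^2u$ on any two-dimensional subspace is at least this sum. Hence
\begin{equation}\label{two}
u_{ee}+u_{\xi\xi}\ge0\qquad\text{for all orthonormal pairs }e,\xi.
\end{equation}
For $n=1$ this statement is vacuous.

\begin{proof}[Proof of Theorem \ref{thm:gap}]
Set
\[
M=\osc_{B_{2r}}u,\qquad\Lambda=\frac{n+1}{\delta},\qquad K=\frac{2M}{r^2}+\Lambda,
\]
and for $y,h\in\overline{B_r}$ define
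\[
w(y,h)=u(y+h)-u(y)-K\Big(r|h|-\frac{|h|^2}{2}\Big)-\frac{M}{r^2}|y|^2.
\]
It suffices to show that $w\le0$. Indeed, taking $y=0$ then gives $u(h)-u(0)\le Kr|h|$, so $|Du(0)|\le Kr$, which is \eqref{est:gap}.

Since $Kr^2/2\ge M$, we have $w\le0$ whenever $|h|=r$, $|y|=r$, or $h=0$. Suppose that $w$ has a positive maximum. It is then attained at a point with $y,h\in B_r$ and $h\ne0$. Put $x=y+h$ and $e=h/|h|$. For $\zeta\in\re^n$ and $s\in\re$, the function $t\mapsto w(y+t\zeta,\,h-tse)$ has a maximum at $t=0$, and $|h-tse|=|h|-ts$ for small $t$. The second derivative test gives
\begin{equation}\label{second}
u_{\zeta\zeta}(y)\ge u_{\xi\xi}(x)+Ks^2-\frac{2M}{r^2}|\zeta|^2,\qquad\text{where }\xi=\zeta-se.
\end{equation}

We use this twice. First, take $\zeta=0$ and $s=1$ to get
\begin{equation}\label{atx}
u_{ee}(x)\le-K.
\end{equation}
Second, take any $\zeta$, and $s=\zeta\cdot e$. Then $\xi\perp e$, so $u_{\xi\xi}(x)\ge K|\xi|^2$ by \eqref{two} and \eqref{atx}. Since $|\xi|^2+s^2=|\zeta|^2$, we get
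\begin{equation}\label{aty}
u_{\zeta\zeta}(y)\ge\Big(K-\frac{2M}{r^2}\Big)|\zeta|^2=\Lambda|\zeta|^2.
\end{equation}

Thus every eigenvalue at $y$ is at least $\Lambda$, while the smallest eigenvalue at $x$ is at most $-K\le-\Lambda$. By the equation,
\[
\psi(y)\ge n\arctan\Lambda,\qquad\psi(x)\le(n-1)\frac\pi2-\arctan\Lambda.
\]
Since $\arctan\Lambda>\pi/2-1/\Lambda$, it follows that
\[
\psi(y)-\psi(x)>\pi-\frac{n+1}{\Lambda}=\pi-\delta.
\]
This contradicts \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C2}]
Let $N=\|D^2\psi\|_{L^\infty(B_1)}$ and $r=(5+N)^{-1/2}<1/2$. For $y,h\in B_r$, Taylor's formula gives $2\psi(y)\le\psi(y+h)+\psi(y-h)+Nr^2$. Any two values of $\psi$ differ by at most $\pi$, so
\[
\psi(y)-\psi(y+h)\le\frac{\psi(y-h)-\psi(y+h)+Nr^2}{2}\le\frac{\pi+1}{2}<\pi-1.
\]
Theorem \ref{thm:gap} with $\delta=1$ now gives \eqref{est:C2}, because $(n+1)r\le n$.
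\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $r=\big(3+[\psi]_{C^{0,\alpha}(B_1)}^{1/\alpha}\big)^{-1}$, the left side of \eqref{gap} is at most $1$. Apply Theorem \ref{thm:gap} with $\delta=1$.
\end{proof}

The remarks below are not needed for the proofs above.

\begin{remark}
For $n\ge3$, the additive constant in \eqref{est:C2} can be absorbed. Let $M=\osc_{B_1}u$. For each $A>M$, the function $u-A|x|^2$ has an interior maximum, at which $(n-2)\pi/2\le\psi\le n\arctan(2A)$. Hence $2M\ge\cot(\pi/n)\ge n/(3\sqrt3)$, and we obtain the dimension-free bound
\[
|Du(0)|\le\Big(11+2\sqrt{5+\|D^2\psi\|_{L^\infty(B_1)}}\Big)\osc_{B_1}u.
\]

For $n=2$, an additive term is necessary. As $\epsilon\to0$, the functions
\[
u=\epsilon^4\log\big(1+|e_1+x/\epsilon|^2\big)
\]
are subharmonic and bounded in $C^4(B_1)$, so their phases are nonnegative and bounded in $C^2(B_1)$. However, $|Du(0)|=\epsilon^3$, while $M=O(\epsilon^4|\log\epsilon|)$. Thus the refinement $|Du(0)|\le C(M+M^2)$ stated in \cite[Remark 2.1]{BMS} holds for $n\ge3$, but not for $n=2$.
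\end{remark}

\begin{remark}
Condition \eqref{gap} is automatic for $\delta=0$, and in that case there is no gradient estimate. For $0<\epsilon<1$, consider
\[
u=20n\,(\epsilon^2+|x|^2)^{\beta/2}\quad\text{on }B_2,\qquad\beta=1-\frac1{2n}.
\]
The Hessian has $n-1$ eigenvalues equal to $a=20n\beta(\epsilon^2+|x|^2)^{\beta/2-1}\ge2n$, and the remaining one is at least $-a/(2n)$. Since $t/2\le\arctan t\le t$ on $[0,1]$,
\[
\psi-(n-2)\frac\pi2\ge\arctan\frac{2n}{a}-(n-1)\arctan\frac1a\ge\frac1a>0.
\]
These functions are uniformly bounded, but $|Du(\epsilon e_1)|\to\infty$ as $\epsilon\to0$.
\end{remark}

\begin{remark}
Continuous viscosity solutions of \eqref{eq} with continuous phase $\psi\ge(n-2)\pi/2$ are locally Lipschitz, by the same proof. At a positive maximum of $w$, the theorem on sums \cite[Theorem 3.2]{CIL} provides, for each $\epsilon>0$, symmetric matrices $X,Y$ with $F(X)\ge\psi(x)$, $F(Y)\le\psi(y)$, and
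\[
\langle Y\zeta,\zeta\rangle\ge\langle X\xi,\xi\rangle+Ks^2-\frac{2M}{r^2}|\zeta|^2-\epsilon\big(|\xi|^2+|\zeta|^2\big)
\]
for all $\zeta$, $s$, and $\xi=\zeta-se$. This replaces \eqref{second}. Since $F(X)\ge(n-2)\pi/2$, the matrix $X$ satisfies \eqref{two}. Inequalities \eqref{atx} and \eqref{aty} become $\langle Xe,e\rangle\le-K+\epsilon$ and $Y\ge(\Lambda-3\epsilon)I$, which contradict \eqref{gap} for small $\epsilon$. So $u(h)-u(0)\le Kr|h|$ on $B_r$. By the continuity of $\psi$, this applies with $\delta=1$ and a uniform $r$ about every point of a given compact subset of the domain.
\end{remark}

\end{document}
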